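\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\bR}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\G}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\tw}{\tilde w}
\newcommand{\ta}{\tilde a}
\newcommand{\err}{\mathrm{Err}}

\title{Regularity of Axis-symmetric Navier-Stokes Solutions with a Slightly Supercritical Condition on One Velocity Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $v=v_re_r+v_\theta e_\theta+v_ze_z$ be an axis-symmetric suitable weak solution of the 3D Navier-Stokes equations, with swirl of any size. Pan proved that $v$ is regular if both $v_r$ and $v_z$ are bounded by $C(\ln|\ln r|)^\alpha/r$ near the axis, with $\alpha\le0.028$. We prove that the bound on $v_r$ alone is enough, for every $\alpha<1/3$. This cannot be deduced from the linear equation of $rv_\theta$. It rests on a nonlinear estimate by which $\sup r|v_r|$, however large, controls the stream function. We also prove that the bound on $v_z$ alone is enough for every $\alpha<1$, and for $\alpha=1$ with a small constant.
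\end{abstract}

\section{Introduction}

We study the Navier-Stokes equations in $\bR^3$,
\begin{equation}\label{NS}
\p_tv+(v\cdot\na)v+\na p=\Delta v,\qquad \na\cdot v=0 .
\end{equation}
In cylindrical coordinates $(r,\theta,z)$, a solution $v=v_re_r+v_\theta e_\theta+v_ze_z$ is axis-symmetric if its three components are independent of $\theta$. Put
\[
b=v_re_r+v_ze_z,\qquad \G=rv_\theta,\qquad \psi(r,z,t)=\int_0^rv_z(s,z,t)\,s\,ds .
\]
Then $rv_r=-\p_z\psi$, $rv_z=\p_r\psi$, and
\begin{equation}\label{Gam}
\mathcal L\G=0,\qquad \mathcal L=\p_t+b\cdot\na-\Delta+\frac2r\p_r .
\end{equation}

Pan \cite{Pan} proved regularity when $|b|\le(\ln|\ln\frac r3|)^{\alpha}/r$ for $r\le1$, with $\alpha\le0.028$, provided that $|b|\le C/r$ for $r>1$ and that $\G$ is initially bounded. We assume only \emph{one} of the following two bounds, for all sufficiently small $r$ and uniformly in $(z,t)$:
\begin{align}
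|v_r|&\le C_*\frac{(\ln|\ln r|)^\alpha}{r}\qquad\text{for some }C_*<\infty\text{ and }0\le\alpha<\frac13,\label{Hr}\\
|v_z|&\le c_0\frac{\ln|\ln r|}{r}.\label{Hz}
\end{align}
Here $c_0>0$ is an absolute constant. A suitable weak solution in $\bR^3\times[-1,0)$ is a distributional solution with $v\in L^\infty_tL^2_x$, $\na v\in L^2_{x,t}$ and $p\in L^{3/2}_{x,t}$ which satisfies the local energy inequality of \cite{CKN}.

\begin{theorem}\label{t1}
Let $(v,p)$ be an axis-symmetric suitable weak solution of \eqref{NS} in $\bR^3\times[-1,0)$. If either \eqref{Hr} or \eqref{Hz} holds, then $v$ is bounded in $\bR^3\times[s,0)$ for every $s>-1$.
\end{theorem}

\begin{remark}
Nothing is assumed on the other two components, away from the axis, or on the initial value of $\G$. The time $s=-1$ is left out because $v(\cdot,-1)$ is only in $L^2$. Condition \eqref{Hz} covers $|v_z|\le C_*(\ln|\ln r|)^\alpha/r$ for all $\alpha<1$ and all $C_*$. The theorem follows from explicit double exponential bounds, given in Proposition \ref{quant}.
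\end{remark}

The quantities $r|v_r|$, $r|v_z|$ and $|\psi|/r$ are invariant under the scaling $v\mapsto\lambda v(\lambda x,\lambda^2t)$, so both assumptions are supercritical. Regularity under the critical bound $|v|\le C/r$ is due to Chen-Strain-Tsai-Yau \cite{CSTY} and Koch-Nadirashvili-Seregin-\v Sver\'ak \cite{KNSS}. Lei-Zhang \cite{LZ} treated $b\in L^\infty BMO^{-1}$, and Lei-Navas-Zhang \cite[Proposition 4.1]{LNZ} observed that $|v_z|\le C/r$ is sufficient, because it gives $|\psi|\le Cr$. After \cite{Pan}, Seregin \cite{Ser} and Chen-Tsai-Zhang \cite{CTZ} found local criteria in which scaled integrals of $v$ or $b$ may grow like a small power of the double logarithm. It is remarked in \cite{CTZ} that their method also applies to $v_z$ alone.

The radial component behaves differently. Pan \cite{Pan2} proved regularity if $rv_r\ge-1$, and Z. Zhang \cite{ZZ} if $rv_r\ge-A$ with $A<2$. Q. S. Zhang \cite{QZ} allows any constant in the time-weighted bound $v_r\ge-A/\sqrt{-t}$, for which \eqref{Gam} has a one-dimensional barrier. When the weight is $1/r$ and $A>2$, no argument based on \eqref{Gam} alone can work. Indeed, let
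\[
\psi=\frac{Azr^2}{1+r^2},\qquad \G=1-(1+r^2)^{1-A/2}.
\]
Then $r|v_r|\le A$, and $\G$ is a bounded solution of \eqref{Gam}. Its rescalings have no common modulus of continuity at the axis. In this example fluid is drawn towards the axis and leaves in thin fast jets. To prove Theorem \ref{t1} under \eqref{Hr}, we have to limit such jets by means of the momentum equation.

Our estimates are made for axis-symmetric solutions on $\bR^3\times[0,T]$, $T\le1$, such that
\begin{equation}\label{HN}
v\in C([0,T];H^m)\ \text{ for all }m,\qquad \|v(\cdot,0)\|_{H^3}+\sup_{r\ge1/2,\ 0\le t\le T}|v|\le N .
\end{equation}
The letters $c,C$ denote positive absolute constants, and $C_N$ denotes constants depending only on $N$. The energy equality, the local existence theory and the maximum principle for \eqref{Gam} give $\tau=\tau(N)\in(0,1)$ such that
\begin{equation}\label{basic}
\begin{gathered}
\sup_t\|v\|_2^2+\iint\big(|\na v|^2+|v|^3+|p|^{3/2}\big)\le C_N,\\
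|v|\le C_N\ \text{ for }t\le\tau,\qquad |\G|\le C_N\ \text{ for }r\le1 .
\end{gathered}
\end{equation}

The proof has a linear part and a nonlinear part. The linear part gives a H\"older exponent for $\G$ at the axis.

\begin{theorem}\label{t2}
Assume \eqref{HN}, and let $|\psi|\le Kr$ for $r\le1$, where $K\ge C$. Then $|\G|\le C_Nr^\delta$ for $r\le1$, with

{\rm(i)} $\delta=\exp(-CK)$ in general;

{\rm(ii)} $\delta=\exp\big(-CA\ln K\,(A\ln A+\ln K)\big)$ if also $r|v_r|\le A$ for $r\le1$, where $C\le A\le\sqrt K$.
\end{theorem}

In (ii) the constant $K$ enters only through its logarithm. This allows us to use the following bound, which is the nonlinear part and the main step of the paper.

\begin{theorem}\label{t3}
There are an absolute constant $C_0$ and a constant $A_0(N)$ with the following property. If \eqref{HN} holds and $r|v_r|\le A$ for $r\le1$, with $A\ge A_0(N)$, then
\[
|\psi|\le A^{C_0A}\,r\qquad\text{in }\bR^3\times[0,T].
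\]
\end{theorem}

The idea is as follows. Let $K=\sup|\psi|/r$ be very large. Since $|\p_z\psi|\le A$, the flow near a point of almost maximum is a long thin jet. After $z$ is rescaled by an extra factor $K$, the pressure becomes small and $v_z$ almost solves a drift-diffusion equation. Such an equation dissipates all convex functions of $v_z$, including subcritical ones like $v_z^4$, and this is incompatible with the choice of the point. The approximation fails close to the axis. There we use the exact energy equality and a hole-filling argument.

Finally, H\"older decay of $\G$ bounds $v$ by the argument of Chen-Fang-Zhang \cite{CFZ}. Logarithmic decay of $\G$ is now known to suffice for regularity, by Lei-Zhang \cite{LZ2}, Wei \cite{Wei}, Palasek \cite{Pal} and Li-Liu-Zhang \cite{LLZ}, but we will not need this. Double exponential bounds in terms of the weak $L^3$ norm of the whole velocity were obtained by O\.za\'nski-Palasek \cite{OP}.

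\begin{remark}
We do not claim that the exponent $1/3$ is optimal. We have not been able to reach $\alpha=1$ in \eqref{Hr}, or to make \eqref{Hr} one-sided. Nor can we replace the double logarithm in \eqref{Hz} by a faster function. As pointed out in \cite{Pan}, the examples of \cite{SSSZ} indicate that the linear theory stops at this scale.
\end{remark}

Section 2 contains a local maximum estimate with explicit dependence on $K$. Theorem \ref{t2} is proved in Section 3, and Theorem \ref{t1} in Section 4. Section 5, which does not depend on Sections 2--4, proves Theorem \ref{t3}.

\section{Local Maximum Estimate}

In this section and the next, $b$ is smooth and bounded, and $|\psi|\le Kr$ in the region considered, with $K\ge2$. We call $u$ \emph{admissible} if it is smooth and axis-symmetric, has bounded derivatives, and
\[
0<\inf u,\qquad u\le1,\qquad u|_{r=0}=1,\qquad \mathcal Lu\ge0 .
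\]
Let $\nu\le\frac12$, $\nu\ne0$, and put $F=u^\nu$, $g=\sqrt F$. Then
\[
\operatorname{sgn}(\nu)\,\mathcal LF\ge\frac{4(1-\nu)}{|\nu|}|\na g|^2\ge\frac2{|\nu|}|\na g|^2 .
\]
We test with an axis-symmetric function $\vp\ge0$. Since $F=1$ on the axis,
\begin{equation}\label{id}
\frac d{dt}\int F\vp=\int F\Big(\p_t\vp+b\cdot\na\vp+\frac2r\p_r\vp\Big)-\int\na F\cdot\na\vp
+4\pi\int_{r=0}\vp\,dz+\operatorname{sgn}(\nu)\mathcal D,
\end{equation}
where $\mathcal D\ge\frac2{|\nu|}\int|\na g|^2\vp$. Moreover $\int Fb\cdot\na\vp=\int\frac\psi r(\p_zF\p_r\vp-\p_rF\p_z\vp)$, so
\begin{equation}\label{drift}
\Big|\int Fb\cdot\na\vp\Big|+\Big|\int\na F\cdot\na\vp\Big|\le\frac1{|\nu|}\int|\na g|^2\vp+4|\nu|K^2\int F\frac{|\na\vp|^2}\vp .
\end{equation}
As in Moser's proof of the Harnack inequality with an explicit constant \cite{Mos}, it is best to use times and exponents of size $1/K$. Below, $B_R$ is the ball of radius $R$ about the origin.

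\begin{lemma}\label{moser}
Let $u$ be admissible in $Q=B_1\times(-1/K,0]$. Then
\begin{gather}
\sup_{B_{1/2}}u^{-q}(\cdot,0)\le C(1+qK)^5\,K\iint_Qu^{-q}\qquad\text{for all }q>0,\label{sup}\\
K\iint_Qu^{1/K}\ge c.\label{low}
\end{gather}
\end{lemma}

\begin{proof}
Use the time $s=Kt$, and let $\sigma_j=\frac12+2^{-j-1}$. Put $Q_j=B_{\sigma_j}\times(-\sigma_j,0]$ if $\nu<0$, and $Q_j=B_{\sigma_j}\times(-1,-1+\sigma_j]$ if $\nu>0$. Let $\chi(|x|,s)$ be a cut-off function equal to $1$ on $Q_{j+1}$ and to $0$ on $Q_0\setminus Q_j$, with $|\na\chi|^2+|\p_s\chi|+|\p_r\chi|/r\le C4^j$.

Take $\vp=\chi^2$ in \eqref{id} and \eqref{drift}, and write $\mu=|\nu|K$. If $\nu>0$, the axis term has a good sign. If $\nu<0$, it is at most $C\int_{B_{1/2}}F$, because $F\ge1$. In both cases
\[
\sup_s\int g^2\chi^2+\frac1\mu\iint|\na g|^2\chi^2\,dxds\le C4^j(1+\mu)\iint_{Q_j}F\,dxds .
\]
The parabolic Sobolev inequality gives
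\[
\|u^\nu\|_{L^{5/3}(Q_{j+1})}\le C4^j(1+\mu)^2\|u^\nu\|_{L^1(Q_j)} .
\]
We iterate with $\nu_j=(5/3)^j\nu_0$. As long as $\nu_{j-1}\le\frac12$, this yields
\begin{equation}\label{iter}
\Big(\iint_{Q_j}u^{\nu_j}dxds\Big)^{\nu_0/\nu_j}\le C(1+|\nu_0|K)^5\iint_{Q_0}u^{\nu_0}dxds .
\end{equation}
Taking $\nu_0=-q$ and letting $j\to\infty$ proves \eqref{sup}.

Now take $\nu_0=1/K$ and stop at the first $j$ with $\nu_j>\frac12$; then $\nu_j<1$. Let $Q'=B_{1/2}\times(-1,-\frac12)$ and $X=\iint_{Q'}u\,dxds\le1$. By \eqref{iter},
\[
X^{2/K}\le C\iint_{Q_0}u^{1/K}dxds .
\]
To bound $X$ from below, integrate \eqref{id} in time, with $\nu=\frac12$ and $\vp=\chi^2$ for a fixed smooth cut-off $\chi(|x|,s)$ compactly supported in $Q'$. Keeping the axis term and using \eqref{drift}, we get $c\le CK^2\iint_{Q'}u^{1/2}dxds$. Thus $X\ge cK^{-4}$ and $X^{2/K}\ge c$. This proves \eqref{low}.
\end{proof}

\section{Proof of Theorem 1.2}

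We use the Poincar\'e inequality of Boas-Straube \cite{BS}. If $D$ is a bounded Lipschitz domain and $g_D$ is the mean of $g$ over $D$, then
\begin{equation}\label{poin}
\int_D|g-g_D|^2\le C(D)\int_D|\na g|^2\operatorname{dist}(x,\p D)^2 .
\end{equation}

\begin{lemma}\label{lower}
There is an absolute constant $C_1\ge1$ with the following property. Suppose that the bounds on $\psi$ and $v_r$ in case {\rm(i)} or {\rm(ii)} of Theorem \ref{t2} hold in $\{r<2\}\times(-5\Lambda,0]$, where
\[
\Lambda=C_1K\ \text{ in case {\rm(i)}},\qquad \Lambda=C_1A\ln K\,(A\ln A+\ln K)\ \text{ in case {\rm(ii)}}.
\]
If $u$ is admissible and $u\ge\frac12e^{-\Lambda}$ in this set, then $u(\cdot,0)\ge e^{-\Lambda}$ for $r<\frac14$.
\end{lemma}

\begin{proof}
No constant below depends on $C_1$. By translation in $z$, it suffices to bound $u(\cdot,0)$ in $B_{1/4}$.

\medskip\noindent{\bf Case (i).}
Take $\nu=-\kappa/K$, where $\kappa$ is a small absolute constant and $K\ge1/\kappa$. Let $\vp=(4-|x|^2)_+^2$, $Y=\int F\vp$ and $E=\int|\na g|^2\vp$. By \eqref{id}, \eqref{drift} and \eqref{poin},
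\[
Y'+\frac K\kappa E\le C\kappa K\int_{B_2}F\le C\kappa K(E+Y).
\]
By \eqref{low} and $u\le1$, every time interval of length $1/K$ contains a set of times, of measure at least $c/K$, at which $|\{x\in B_1:u^{1/K}\ge c\}|\ge c$. Call these times good. At a good time $g\le C$ on a set of measure at least $c$, so \eqref{poin} gives $Y\le CE+C$. Hence, for small $\kappa$,
\[
Y'\le K\Big(C\kappa-\frac c\kappa\mathbf 1_{\rm good}\Big)Y+\frac{CK}\kappa .
\]
Fixing $\kappa$ small enough, we obtain $Y(t)\le e^{-1}Y(t-1/K)+C$. Since $Y\le Ce^\Lambda$ at all times, it follows that $Y\le C$ on $[-1,0]$. Now \eqref{sup} gives $u(\cdot,0)\ge e^{-CK}$ in $B_{1/2}$, and it suffices to take $C_1\ge C$.

\medskip\noindent{\bf Case (ii).}
For $z_0\in\bR$ and $2\le k\le A$ put
\[
\zeta(z)=\exp\Big(-\sqrt{1+(z-z_0)^2/K^2}\Big),\qquad \phi_k=(1-r^2)_+^k,\qquad \vp=\phi_k\zeta ,
\]
and let $\phi_0=\mathbf 1_{\{r<1\}}$. Then $|\zeta'|\le\zeta/K$ and $cK\le\int\zeta\,dz\le CK$. We estimate the two components of the drift separately:
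\[
\Big|\Big(v_r+\frac2r\Big)\p_r\vp\Big|\le CAk\,\phi_{k-1}\zeta,\qquad
\Big|\int Fv_z\p_z\vp\Big|=\Big|\int\frac\psi r\,\zeta'\,\p_r(F\phi_k)\Big|\le\int|\p_r(F\phi_k)|\,\zeta .
\]
So the first two integrals on the right of \eqref{id} are bounded together, in absolute value, by
\begin{equation}\label{drift2}
\int|\na g|^2\vp+CAk\int F\phi_{k-2}\zeta .
\end{equation}

We say that $\mathcal P(R,\lambda,\omega)$ holds at a given time if, for every interval $I$ of length $K^2R$, the set $\{u\ge e^{-\lambda}\}$ fills at least the fraction $\omega$ of $\{r<R\}\times I$. To verify this property we use the following fact, obtained by integrating over $z_0\in I$. If $0\le f(z)\le\pi$, then
\begin{equation}\label{aver}
\int f\zeta\,dz\ge y\int\zeta\,dz\ \text{ for all }z_0\qquad\Longrightarrow\qquad\int_If\,dz\ge y|I|-CK .
\end{equation}

\emph{Step one: a first density bound.}
Take $\nu=\frac12$ and $k=\lceil\ln A\rceil+2$. Considering separately $1-r^2\ge e^{-2}$ and $1-r^2<e^{-2}$, we see that $\phi_{k-2}\le e^4\phi_k+A^{-2}\phi_0$. By \eqref{id} and \eqref{drift2}, the function $y=\int F\vp\big/\int\zeta\,dz$ satisfies
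\[
y'\ge4\pi-CAk\,y-Ck/A\ge1-CAk\,y .
\]
After one unit of time, $y\ge c/(A\ln A)$. Apply \eqref{aver} to the integral of $u^{1/2}$ over the unit disc at height $z$. Since $K\ge A^2$ and $u\le1$, we get
\begin{equation}\label{P1}
\mathcal P(1,\lambda_1,\omega_1)\qquad\text{with}\quad\omega_1=\frac c{A\ln A},\quad\lambda_1=C\ln A .
\end{equation}

\emph{Step two: from density to a negative moment.}
Suppose that $\mathcal P(K^{-2},\lambda,\omega)$ holds throughout $[t-\Lambda,t]$, with $\lambda\ge0$. We claim that at time $t$, for all $z_0$,
\begin{equation}\label{mom}
\int u^{-q}\phi_2\zeta\le CKe^{q\lambda},\qquad q=\frac{c\,\omega}{A\ln K}.
\end{equation}
Take $\nu=-q$ and $k=2$. Let $D=\{r<1\}\times I$ with $|I|=1$. The elementary inequality
\begin{equation}\label{log}
|f(r_1)-f(r_2)|^2\le\ln\frac{r_2}{r_1}\int_{r_1}^{r_2}|f'|^2\,r\,dr\qquad(0<r_1<r_2)
\end{equation}
and \eqref{poin} show that the mean of $|g-g_D|^2$ over $\{r<K^{-2}\}\times I$ is at most $C\ln K\int_D|\na g|^2\phi_2$. On a fraction $\omega$ of this thin cylinder we have $g^2\le e^{q\lambda}$. This bounds $g_D$, and \eqref{poin} gives
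\[
\int_DF\le\frac{C\ln K}\omega\int_D|\na g|^2\phi_2+Ce^{q\lambda}.
\]
Put $X=\int F\phi_0\zeta$, $Y=\int F\vp\le X$ and $E=\int|\na g|^2\vp$. Summing over unit intervals, we find $X\le C\omega^{-1}(\ln K)E+CKe^{q\lambda}$. On the other hand, \eqref{id}, \eqref{drift2} and $F\ge1$ give $Y'+E/q\le CAX$. If the constant in the definition of $q$ is small, then
\[
Y'\le-AY+CAKe^{q\lambda}.
\]
Since $Y(t-\Lambda)\le CKe^\Lambda$, the claim follows.

By \eqref{mom} and Chebyshev's inequality, $u\ge e^{-\lambda-C/q}$ on at least half of $\{r<\frac12\}$, with respect to the measure $\zeta\,dx$. So \eqref{aver} also gives
\begin{equation}\label{P2}
\mathcal P\big(1,\lambda+C/q,\tfrac1{10}\big)\qquad\text{at time }t.
\end{equation}

\emph{Step three: three scales.}
The bounds on $\psi$ and $v_r$ are scale invariant. Step one at the scale $K^{-4}$ gives $\mathcal P(K^{-4},\lambda_1,\omega_1)$ on $[-4\Lambda,0]$. Then \eqref{P2} at the scale $K^{-2}$ gives $\mathcal P(K^{-2},\lambda_2,\frac1{10})$ on $[-3\Lambda,0]$, with
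\[
\lambda_2\le CA^2\ln A\,\ln K .
\]
Hence \eqref{mom} holds on $[-1,0]$ with $\lambda=\lambda_2$ and $q=c/(A\ln K)$. Finally, \eqref{sup} at the scale $\frac12$ gives $u^{-q}(\cdot,0)\le CK^6e^{q\lambda_2}$ in $B_{1/4}$. Thus $-\ln u\le\lambda_2+CA\ln^2K\le\Lambda$ there, if $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\sigma=\frac12e^{-\Lambda}$, $R\le\frac12$ and $5\Lambda R^2\le t\le T$. Let $m$ be the supremum of $|\G|$ over $\{r<2R\}\times(t-5\Lambda R^2,t]$. If $m>0$, then $u=1-(1-\sigma)\G^2/m^2$ is admissible there and $u\ge\sigma$. Lemma \ref{lower}, rescaled, gives $u\ge2\sigma$ for $r<R/4$ at time $t$. Therefore
\[
\sup_{r<R/4}\G^2(\cdot,t)\le\frac{1-2\sigma}{1-\sigma}\,m^2\le(1-\sigma)m^2 .
\]
We iterate with $R_j=8^{-j}R_0$ and $R_0^2=\tau/(6\Lambda)$, so that $\sum_j5\Lambda R_j^2<\tau$. With \eqref{basic} this gives $|\G|\le C_N(r/R_0)^\delta$ for $r\le1$ and $t\ge\tau$, where $\delta=\sigma/(2\ln8)$. Here $R_0^{-\delta}\le C_N$, because $\delta\ln\Lambda\le C$. For $t\le\tau$ we have $|\G|\le C_Nr$ by \eqref{basic}.
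\end{proof}

\section{Proof of Theorem 1.1}

We first run the argument of \cite{CFZ}, keeping track of the exponent.

\begin{lemma}\label{cfz}
Assume \eqref{HN}, and let $|\G|\le C_Nr^\delta$ for $r\le1$, with $0<\delta\le\frac12$. Then $\sup|v|\le\exp(C_N\delta^{-2})$.
\end{lemma}

\begin{proof}
For axis-symmetric $f$ and $\rho\le\frac12$, inequality \eqref{log} gives
\[
\int_{r<\rho}r^{\delta-2}f^2\le C\delta^{-2}\rho^\delta\big(\|\p_rf\|_2^2+\rho^{-2}\|f\|_2^2\big).
\]
Choose $\rho=(\delta^2/C_N)^{1/\delta}$ with $C_N$ large. Then
\begin{equation}\label{hardy}
\int\Big(\frac{|v_\theta|}r+v_\theta^2\Big)f^2\le\frac18\|\p_rf\|_2^2+C_N\rho^{-2}\|f\|_2^2 .
\end{equation}
Let $J=-\p_zv_\theta/r$, $\Omega=(\p_zv_r-\p_rv_z)/r$ and $X=\|J\|_2^2+\|\Omega\|_2^2$. We use the standard estimates (see \cite{CFZ} and \cite[Section 2]{Wei})
\begin{gather*}
X'+2\|\na J\|_2^2+2\|\na\Omega\|_2^2\le4\int\frac{|v_\theta|}r|J||\Omega|+2\int|v_\theta|\Big|\na\frac{v_r}r\Big||\na J|,\\
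\Big\|\na\frac{v_r}r\Big\|_2\le\|\Omega\|_2,\qquad\Big\|\na^2\frac{v_r}r\Big\|_2\le\|\p_z\Omega\|_2 .
\end{gather*}
Applying \eqref{hardy} to $J$, $\Omega$, $\p_r(v_r/r)$ and $\p_z(v_r/r)$, we get
\[
X'+\|\na J\|_2^2+\|\na\Omega\|_2^2\le C_N\rho^{-2}X .
\]
Since $\|f\|_2^2\le\|rf\|_2\|\p_rf\|_2$ and $r|J|+r|\Omega|\le C|\na v|$, it follows that $X'\le C_N\rho^{-4}\|\na v\|_2^2$. Hence $X\le C_N\rho^{-4}$.

The div-curl estimate in $\{r<1\}$ and the Sobolev inequality, together with \eqref{HN} and \eqref{basic}, now give $\|b\|_4\le C_N\rho^{-2}$. For the swirl we have
\[
\frac14\frac d{dt}\int v_\theta^4+\int\frac{v_\theta^4}{r^2}\le\int\frac{|v_r|}rv_\theta^4
\le\int\frac{v_\theta^4}{r^2}+\int_{r<1}\G^2v_\theta^2\Big(\frac{v_r}r\Big)^2+C_N .
\]
By \eqref{hardy}, the last integral is at most $C_N\rho^{-4}(1+\|\na v\|_2^2)$. Therefore $\sup_t\|v\|_4\le Y:=C_N\rho^{-2}$, and we may assume $Y^{-8}\le\tau$.

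The local theory in $L^4$ \cite{Giga} gives $\|v(t)\|_\infty\le CY(t-s)^{-3/8}$ for $0<t-s\le cY^{-8}$. With \eqref{basic}, this shows that $\sup|v|\le C_N\rho^{-8}\le\exp(C_N\delta^{-2})$.
\end{proof}

\begin{proposition}\label{quant}
There are an absolute constant $C_2$ and a constant $A_1(N)$ such that the following holds for solutions satisfying \eqref{HN} and for $A\ge A_1(N)$.

{\rm(a)} If $r|v_r|\le A$ for $r\le1$, then $\sup|v|\le\exp\exp(C_2A^3\ln^2A)$.

{\rm(b)} If $r|v_z|\le A$ for $r\le1$, then $\sup|v|\le\exp\exp(C_2A)$.
\end{proposition}

\begin{proof}
In case (a), Theorem \ref{t3} allows us to use Theorem \ref{t2}(ii) with $K=A^{C_0A}$. This gives $\ln(1/\delta)\le CA^3\ln^2A$. In case (b) we have $|\psi|\le Ar$ for $r\le1$, and Theorem \ref{t2}(i) gives $\ln(1/\delta)\le CA$. Now apply Lemma \ref{cfz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We recall two standard facts. First, $v$ is bounded in $\{r\ge r_1\}\times[s,0)$ for all $r_1>0$ and $s>-1$. This follows from the partial regularity theory of \cite{CKN}, in the form with backward cylinders \cite{LS}. A singular point off the axis would produce a circle of singular points, and near infinity the $\ve$-regularity criterion applies because $v\in L^3$ and $p\in L^{3/2}$. Second, for almost every $s$ we have $v(s)\in H^1$ and the energy inequality holds starting from $s$. By weak-strong uniqueness, $v$ then agrees with the strong solution issued from $v(s)$, up to its maximal time $T_*$.

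It suffices to show that $T_*>0$. Suppose that $T_*\le0$, and fix $s'\in(s,T_*)$. After a shift of time, \eqref{HN} holds on $[s',T]$ for every $T\in(s',T_*)$, with $N$ independent of $T$. Also $M=\sup_{\bR^3\times[s',T]}|v|$ tends to infinity as $T\to T_*$.

On $[s',T]$ we have $r|v|\le1$ for $r\le1/M$. For small $r>1/M$ we have $\ln|\ln r|\le\ln\ln M$, and for the remaining $r\le1$ the velocity is bounded independently of $T$. So, under \eqref{Hr}, Proposition \ref{quant}(a) applies with $A=A'+C_*(\ln\ln M)^\alpha$, where $A'$ is independent of $T$. It gives
\[
\ln\ln M\le C_2A^3\ln^2A=o(\ln\ln M),
\]
because $3\alpha<1$. This is impossible. Under \eqref{Hz} with $c_0=1/(2C_2)$, part (b) gives $\ln\ln M\le C_2A'+\frac12\ln\ln M$, which is impossible as well.
\end{proof}

\section{Proof of Theorem 1.3}

Let $K=\sup|\psi|/r$, taken over $\bR^3\times[0,T]$. By the Cauchy-Schwarz inequality,
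\begin{equation}\label{CS}
\psi^2(r,z,t)\le\frac{r^2}2\int_0^rv_z^2(s,z,t)\,s\,ds ,
\end{equation}
so $K$ is finite by the trace theorem. Suppose that $K>A^{C_0A}$, and put $\ve=1/K$. We will reach a contradiction if $C_0\ge1$ and $A_0(N)$ are large. The constants $C$, including those in exponents, do not depend on $C_0$. A prime on a vector or on $\na$ denotes its horizontal part.

\medskip\noindent{\bf Step one: anisotropic scaling.}
Choose a point with $|\psi(R,z_0,t_0)|\ge KR/2$. Suppose that $|v_r(R,\cdot,t_0)|\le m$. Then $|\psi(R,\cdot,t_0)|\ge KR/4$ on an interval of length $K/(2m)$, and \eqref{CS} gives $K^3\le C_Nm$. If $R\ge1$ or $t_0\le\tau$, we can take $m=C_N$, which is impossible for large $A$. Thus $R<1$ and $t_0>\tau$. Taking $m=A/R$, we obtain $R\le\ve^2$.

For $-t_0/R^2\le t\le0$ define
\[
(V,P)(x',z,t)=\big(\ve Rv,\ \ve^2R^2p\big)\big(Rx',\,z_0+KRz,\,t_0+R^2t\big).
\]
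From now on $x,r,z,t$ denote the new variables. Put
\[
w=V_z,\qquad a=KV_r,\qquad U=(KV',w),\qquad \na_\ve=(\na',\ve\p_z),\qquad\Delta_\ve=\na_\ve\cdot\na_\ve .
\]
Then $\na\cdot U=0$, and $U\cdot\na=a\p_r+w\p_z$ on axis-symmetric scalars. The equations become
\begin{gather}
\p_tV+U\cdot\na V+K\na_\ve P=\Delta_\ve V,\label{eqV}\\
\p_t|V|^2+\na\cdot\big((|V|^2+2P)U\big)+2|\na_\ve V|^2=\Delta_\ve|V|^2 .\label{en}
\end{gather}
The function $\Psi=\int_0^rw\,s\,ds$ satisfies
\begin{equation}\label{Psi}
|\Psi|\le r,\qquad|\Psi(1,0,0)|\ge\tfrac12 .
\end{equation}
By the hypothesis, and since $|\G|\le C_N\le A$ in the original unit cylinder,
\begin{equation}\label{hor}
|\p_z\Psi|=r|a|\le A,\qquad r|V'|\le2\ve A\qquad\text{for }r\le1/R .
\end{equation}
Axial symmetry also gives $|V'|\le r|\na'V|$ everywhere.

\medskip\noindent{\bf Step two: a weighted energy estimate.}
Let $\varrho=(1+r^2+z^2-t)^{1/2}$, $\Phi=\varrho^{-3/2}$ and $\cE=\iint|\na_\ve V|^2\Phi$. Note that $\iint\varrho^{-4}\Phi\le C$. We claim that
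\begin{equation}\label{wen}
\sup_t\int|V|^2\Phi+\cE+\iint(|V|^4+P^2)\Phi\le CA^2 .
\end{equation}
For $r>1/R$ we have $\Phi\le R^{3/2}$ and $|\na\Phi|\le2R^{5/2}$. At the initial time, $\Phi\le C_NR^{3/2}$. Returning to the original variables and using \eqref{HN} and \eqref{basic}, we find
\begin{equation}\label{far}
\int|V|^2\Phi\Big|_{t=-t_0/R^2}+\iint_{r>1/R}\Big(|V|^4\Phi+(|V|^2+|P|)|a\p_r\Phi|\Big)\le C_N\ve^3R^{1/2}\le\ve^2 .
\end{equation}
For $r\le1/R$ we have $|V'|^4\le4\ve^2A^2|\na'V|^2$. Hence
\begin{equation}\label{V4}
\iint|V'|^4\Phi\le4\ve^2A^2\cE+\ve^2 .
\end{equation}
For the vertical component, \eqref{Psi} gives
\[
\int w^4\Phi=-\int\frac\Psi r\p_r(w^3\Phi)\le3\int w^2|\p_rw|\Phi+2\int|w|^3\varrho^{-1}\Phi .
\]
By Young's inequality and \eqref{V4}, $\iint|V|^4\Phi\le C(\cE+1)$.

In the variables $(x',Kz)$, the operator $\na_\ve$ is the usual gradient and $\Phi(\cdot,t)$ is a Muckenhoupt $A_1$ weight with an absolute constant. Indeed, $\varrho$ is $1$-Lipschitz and $\varrho\ge r$. Consider a ball of radius $\sigma$. If $\sup\varrho\ge4\sigma$ on it, then $\varrho$ varies there by at most a factor $2$. Otherwise $\inf\Phi\ge(4\sigma)^{-3/2}$, while the mean of $\Phi\le r^{-3/2}$ is at most $C\sigma^{-3/2}$. Consequently the Riesz transforms in these variables are bounded on $L^2(\Phi\,dx)$ and on $L^{4/3}(\Phi\,dx)$, with absolute constants \cite[Chapter V]{St}. Since $P$ is a sum of double Riesz transforms of $V_iV_j$, we get $\iint P^2\Phi\le C(\cE+1)$.

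Now test \eqref{en} with $\Phi$. By \eqref{hor}, \eqref{far} and H\"older's inequality,
\begin{align*}
\sup_t\int|V|^2\Phi+\cE&\le C+C\iint(|V|^2+|P|)\big(A\varrho^{-2}+|V|\varrho^{-1}\big)\Phi\\
&\le C+CA(\cE+1)^{1/2}+C(\cE+1)^{3/4}.
\end{align*}
This proves \eqref{wen}.

\medskip\noindent{\bf Step three: the pressure is small.}
Fix $L=A^5$, and let
\[
\cQ_j=\{r<jL,\ |z|<jL,\ -jL^2<t\le0\},\qquad j=1,2,3 .
\]
Since $R\le\ve^2$ and $t_0>\tau$, the solution is defined in $\cQ_3$ and \eqref{hor} holds there.

As in two-component regularity criteria such as \cite{BC}, we use incompressibility to make a horizontal component appear in every term. A direct computation gives
\[
-\Delta_\ve P=\na_\ve\cdot G,\qquad G=V'\cdot\na'V+(V'\cdot\na'w)e_z-\ve(\p_zw)V' .
\]
Thus $|G|\le C|V'||\na_\ve V|$. By \eqref{wen} and \eqref{V4}, with norms taken in space and time,
\[
\|\na_\ve P\|_{L^{4/3}(\Phi)}\le C\|V'\|_{L^4(\Phi)}\,\cE^{1/2}\le CA^2\ve^{1/2}.
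\]
Let $\ell=\ve^{-1/5}\ge3L$, and let $P_\ell(z,t)$ be the mean of $P$ over the disc $r<\ell$. On the set $\{r<\ell,\ |z|<3L,\ t>-3L^2\}$ we have $\Phi\ge c\ell^{-3/2}$. On this set, \eqref{wen} and the Poincar\'e inequality in the disc give
\[
\|P_\ell\|_{L^2(dzdt)}\le CA\ell^{-1/4},\qquad\|P-P_\ell\|_{L^{4/3}}\le CA^2\ell^{17/8}\ve^{1/2}.
\]
Altogether, with unweighted norms on $\cQ_3$,
\begin{equation}\label{loc}
\sup_t\|V\|_{L^2_x}+\|\na_\ve V\|_{L^2}+\|V\|_{L^4}\le A^C,\qquad\|V'\|_{L^4}+\|P\|_{L^{4/3}}\le A^C\ve^{1/20}.
\end{equation}

\medskip\noindent{\bf Step four: little dissipation occurs near the axis.}
Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $0<\rho\le1$ put
\[
\chi_\rho=\chi(r/\rho),\qquad m_\rho=\int\chi_\rho\,dx',\qquad\bar w(z,t)=\frac1{m_\rho}\int w\chi_\rho\,dx',\qquad W=V-\bar we_z .
\]
Incompressibility and \eqref{hor} give
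\begin{equation}\label{wbar}
m_\rho\p_z\bar w=\int a\p_r\chi_\rho\,dx',\qquad|\p_z\bar w|+|a\p_r\chi_\rho|\le CA\rho^{-2}.
\end{equation}
Apply Hardy's inequality $\int_0^\rho f^2r\,dr\le\int_0^\rho|\p_rf|^2r^3dr$ to $f=w-w|_{r=\rho}$, and recall that $|V'|\le r|\na'V|$. This yields
\begin{equation}\label{poin2}
\int_{r<\rho}|W|^2dx'\le C\int_{r<\rho}r^2|\na'V|^2dx' .
\end{equation}

Let $\xi(z,t)$ be a cut-off function equal to $1$ on $\cQ_2$ and vanishing for $|z|\ge3L$ and for $t\le-3L^2$. By \eqref{eqV},
\[
\p_tW+U\cdot\na W+K\na_\ve P-\Delta_\ve W=-\big(\p_t\bar w+w\p_z\bar w-\ve^2\p_z^2\bar w\big)e_z .
\]
Multiply by $W\chi_\rho\xi$ and integrate. Since $\int(w-\bar w)\chi_\rho\,dx'=0$, the right side contributes only $-\iint(w-\bar w)^2\p_z\bar w\,\chi_\rho\xi$. The pressure term equals
\[
-\iint P\big(a\p_r\chi_\rho\,\xi+(w-\bar w)\chi_\rho\p_z\xi-\p_z\bar w\,\chi_\rho\xi\big).
\]
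Also $|\na_\ve W|\ge|\na'V|$. Therefore, by \eqref{wbar},
\begin{equation}\label{cacc}
\iint|\na'V|^2\chi_\rho\xi\le\frac{CA}{\rho^2}\iint_{r<\rho}(|W|^2+|P|)\xi+C\iint_{\cQ_3\cap\{r<\rho\}}\big(|W|^2(1+|w|)+|P||W|\big).
\end{equation}
The set $\cQ_3\cap\{r<\rho\}$ has measure at most $A^C\rho^2$, and $\|W\|_{L^4}\le A^C$ on it. So the integral of $|W|^2(1+|w|)$ is at most $A^C\rho^{1/2}$. By \eqref{loc}, the terms containing $P$ are at most $A^C\rho^{-2}\ve^{1/20}$.

We now use a form of Widman's hole-filling argument \cite{Wid}. Define
\[
D(\rho)=\iint\Big(1-\frac{r^2}{\rho^2}\Big)_+|\na'V|^2\xi,\qquad\text{so that}\qquad\rho\frac{dD}{d\rho}=2\iint_{r<\rho}\frac{r^2}{\rho^2}|\na'V|^2\xi .
\]
For $r<\rho$ we have $1\le\chi_\rho+4r^2/\rho^2$. Hence \eqref{poin2} and \eqref{cacc} give
\[
D\le\frac\rho\gamma\frac{dD}{d\rho}+A^C\big(\rho^{1/2}+\rho^{-2}\ve^{1/20}\big),\qquad\gamma=\frac cA\le\frac14 .
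\]
Integrate the resulting lower bound for the derivative of $\rho^{-\gamma}D$ from $2\rho$ to $1$, and use $D(1)\le A^C$. We obtain
\begin{equation}\label{hole}
\iint_{\cQ_2\cap\{r<\rho\}}|\p_rw|^2\le2D(2\rho)\le A^C\big(\rho^\gamma+\rho^{-2}\ve^{1/20}\big),\qquad0<\rho\le\tfrac12 .
\end{equation}

\medskip\noindent{\bf Step five: an approximate entropy inequality.}
The radius $\rho\in(0,\frac12]$ will be chosen at the end. We write $\err$ for any quantity satisfying
\[
|\err|\le A^C\rho^{\gamma/2}+(A/\rho)^C\ve^{1/80}.
\]
Let $h=\ve^{1/40}$. A tilde denotes mollification in $z$ by a standard even nonnegative kernel supported in $[-h,h]$. Put
\[
\phi=\chi(r/L)\chi(|z|/L)\chi(|t|/L^2),\qquad\vp=\phi^6,\qquad\mathcal M=\p_t+\Delta_\ve+\ta\p_r+\tw\p_z ,
\]
and
\[
\beta(y)=\frac{y^2}{1+y^2},\qquad\eta(y)=y^2-\beta(y)=\frac{y^4}{1+y^2}.
\]
The function $\vp$ vanishes outside $\cQ_1$ and is independent of $r$ for $r\le1$. We claim that
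\begin{equation}\label{entropy}
\int\eta(\tw)\vp\Big|_{t=0}+2\iint\beta(\tw)|\p_r\tw|^2\vp\le\iint\eta(\tw)\,\mathcal M\vp+\err .
\end{equation}
We treat the two parts $y^2$ and $\beta(y)$ separately, after a preliminary estimate.

\emph{Increments in $z$.}
Let $\delta_kf=f(z+k)-f(z)$ with $|k|\le h$. By \eqref{hor}, $|\delta_k\Psi|\le Ah$. Take a cut-off $\omega(r)$ supported in $(\rho/4,3L)$, equal to $1$ on $[\rho/2,2L]$, with $|\p_r\omega|\le C/\rho$. Then
\begin{align*}
\int|\delta_kw|^4\omega^4dx'&=-\int\frac{\delta_k\Psi}r\,\p_r\big((\delta_kw)^3\omega^4\big)dx'\\
&\le\frac{CAh}\rho\int\big(|\delta_kw|^2|\p_r\delta_kw|\omega^4+|\delta_kw|^3\omega^3|\p_r\omega|\big)dx' .
\end{align*}
By Young's inequality and \eqref{loc},
\begin{equation}\label{incr}
\|\delta_kw\|_{L^4(\cQ_2\cap\{r>\rho/2\})}\le(A/\rho)^Ch^{1/2}.
\end{equation}
Near the axis we use instead H\"older's inequality, which gives
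\begin{equation}\label{thin}
\iint_{\cQ_1\cap\{r<\rho\}}\big(1+|w|^3+|\tw|^3\big)\le A^C\rho^{1/2}.
\end{equation}

\emph{The quadratic part.}
Test \eqref{en} with $\vp$. On the left keep only $w$, and replace it by $\tw$. This is justified, up to $\err$, by Jensen's inequality, the bound $|\tilde\vp-\vp|\le Ch$ and \eqref{loc}. On the right, all terms containing $P$ or $|V'|^2$ are $\err$, by \eqref{loc} and $|a\p_r\vp|\le CA/L^2$. In the term $\iint w^2a\p_r\vp$ we may replace $a$ by $\ta$, because by \eqref{incr}
\[
\iint(a-\ta)f=\iint a(f-\tilde f)=\err\qquad\text{for }f=w^2\p_r\vp .
\]
Finally, \eqref{incr} and \eqref{thin} allow us to replace $w$ by $\tw$ on the right. Hence
\begin{equation}\label{quad}
\int\tw^2\vp\Big|_{t=0}+2\iint|\na_\ve\tw|^2\vp\le\iint\tw^2\,\mathcal M\vp+\err .
\end{equation}

\emph{The bounded part.}
Here we use a commutator estimate of the type in \cite{CET}. Mollifying the vertical component of \eqref{eqV} gives
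\[
\p_t\tw+\ta\p_r\tw+\tw\p_z\tw-\Delta_\ve\tw=-\frac1r\p_r(rS_1)-\p_zS_2-\p_z\tilde P,
\]
where $S_1=\widetilde{aw}-\ta\tw$ and $S_2=\widetilde{w^2}-\tw^2$. Let $\vartheta=1-\chi_\rho$, and test with $H=\beta'(\tw)\vartheta\vp$. Since $\tilde U$ is divergence free,
\begin{equation}\label{bdd}
\begin{split}
\int\beta(\tw)\vartheta\vp\Big|_{t=0}&+\iint\beta''(\tw)|\na_\ve\tw|^2\vartheta\vp\\
&=\iint\beta(\tw)\,\mathcal M(\vartheta\vp)+\iint\big(S_1\p_rH+S_2\p_zH-H\p_z\tilde P\big).
\end{split}
\end{equation}
On $\cQ_2\cap\{r>\rho/2\}$ we have $|a|\le2A/\rho$. So \eqref{incr} and \eqref{loc} give, on $\cQ_1\cap\{r>\rho/2\}$,
\begin{gather*}
\|S_1\|_2\le(A/\rho)^Ch^{1/2},\qquad\|S_2\|_2\le(A/\rho)^Ch,\qquad\|\p_z\tilde P\|_1\le A^C\ve^{1/20}h^{-1},\\
\|\p_r\tw\|_2\le A^C,\qquad\|\p_z\tw\|_2\le(A/\rho)^Ch^{-1/2}.
\end{gather*}
Since $\beta'$ and $\beta''$ are bounded, the last integral in \eqref{bdd} is $\err$.

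Next, $\mathcal M(\vartheta\vp)=\vartheta\mathcal M\vp-\vp\,\Delta_\ve\chi_\rho-\vp\,\ta\p_r\chi_\rho$. By \eqref{thin}, the factor $\vartheta$ in the first term can be dropped at the cost of $\err$. By \eqref{hole} and $\int|\p_r\chi_\rho|^2dx'\le C$,
\[
\iint\beta(\tw)\vp\,\Delta_\ve\chi_\rho=-\iint\beta'(\tw)\,\p_r\tw\,\p_r\chi_\rho\,\vp=\err .
\]
For the third term, let $\hat w(z,t)$ be the mollification of $\bar w$. By \eqref{wbar}, the Poincar\'e inequality in the disc and \eqref{hole},
\[
\iint|\beta(\tw)-\beta(\hat w)|\,|\ta\p_r\chi_\rho|\,\vp\le A^C\|\p_r\tw\|_{L^2(\cQ_1\cap\{r<\rho\})}=\err .
\]
What remains contains an exact derivative in $z$. With $\mathcal B(y)=\int_0^y\beta$, the identity in \eqref{wbar} gives
\[
\iint\beta(\hat w)\vp\,\ta\p_r\chi_\rho=m_\rho\iint\vp|_{r=0}\,\p_z\mathcal B(\hat w)\,dzdt=-m_\rho\iint\mathcal B(\hat w)\,\p_z\vp|_{r=0}\,dzdt .
\]
This is $\err$ by \eqref{thin}, because $m_\rho|\mathcal B(\hat w)|\le\int_{r<\rho}|\tw|\,dx'$. So the right side of \eqref{bdd} equals $\iint\beta(\tw)\mathcal M\vp+\err$.

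Now subtract \eqref{bdd} from \eqref{quad}. We have $y^2-\vartheta\beta(y)\ge\eta(y)$. Also
\[
\beta''(y)=\frac{2-6y^2}{(1+y^2)^3}\le\frac2{1+y^2},\qquad\text{so}\qquad2-\vartheta\beta''(y)\ge2\beta(y).
\]
This proves \eqref{entropy}, and shows that $\eta$ is convex.

\medskip\noindent{\bf Step six: conclusion.}
Let $X=\iint\tw^2\eta(\tw)\vp$. We have $0\le(y\eta)'\le5\eta$ and $\eta^2=y^2\eta\,\beta$. Since $|\tilde\Psi|\le r$,
\[
X=-\iint\frac{\tilde\Psi}r\,\p_r\big(\tw\eta(\tw)\vp\big)\le5X^{1/2}\Big(\iint\beta(\tw)|\p_r\tw|^2\vp\Big)^{1/2}+\iint|\tw|\eta(\tw)|\p_r\vp| .
\]
Insert this in \eqref{entropy}, and use \eqref{hor} to bound $\ta\p_r\vp$. We get
\[
\int\eta(\tw)\vp\Big|_{t=0}+\frac2{25}X\le C\iint\eta(\tw)\Big(\frac A{L^2}\phi^4+\frac{|\tw|}L\phi^5\Big)+\err .
\]
Let $C_3$ be a large absolute constant. The part of the last integral where $|\tw|\phi\ge C_3\sqrt A/L$ is absorbed by $\frac2{25}X$. Elsewhere the integrand is at most $CA^3L^{-6}$, because $\eta(y)\le y^4$. Since $|\cQ_1|\le CL^5$ and $L=A^5$,
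\begin{equation}\label{upper}
\int\eta(\tw)\vp\Big|_{t=0}\le CA^{-2}+\err .
\end{equation}

On the other hand, $h\le1/(8A)$. So \eqref{Psi} and \eqref{hor} give $|\tilde\Psi(1,z,0)|\ge\frac14$ for $|z|\le1/(8A)$. For these $z$, the mean of $\tw(\cdot,z,0)$ over the unit disc has absolute value at least $\frac12$. By Jensen's inequality, the left side of \eqref{upper} is at least $c/A$. Therefore
\[
\frac cA\le\frac C{A^2}+A^C\rho^{\gamma/2}+\Big(\frac A\rho\Big)^C\ve^{1/80}.
\]
Recall that $\gamma=c/A$. Choose $\rho=A^{-C_4A}$, with $C_4$ so large that the second term on the right is at most $A^{-2}$. Since $\ve<A^{-C_0A}$, we can then choose $C_0$ so large that the third term is at most $A^{-2}$. This is a contradiction for large $A$, and Theorem \ref{t3} is proved. \qed

\end{document}
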